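\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}

\title[A short proof of Morales' convergence theorem]{A short proof of the convergence of Morales' scheme for reaction-diffusion equations with Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morales showed that reaction-diffusion equations with drift and general Dirichlet data arise as limits of a minimizing movement scheme for the entropy. This paper gives a short, self-contained proof of his theorem. Each step of the scheme is constructed from a dual problem with an obstacle. The boundary condition is then read off from an explicit formula, and a single inequality gives both the $L^\infty$ bounds and the energy estimate. The argument needs no theorem from optimal transport and no regularity of the domain.
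\end{abstract}

\maketitle

\section{Introduction}

Since the work of Jordan, Kinderlehrer, and Otto \cite{JKO}, it has been known that the Fokker--Planck equation can be solved by repeatedly minimizing the sum of an entropy and a transportation cost. In a bounded domain the resulting solution has no flux through the boundary. Figalli and Gigli \cite{FG} let the boundary act as a reservoir of mass, and obtained the Dirichlet condition $\rho=\ee^{-V}$, where $V$ is the potential of the drift. Morales \cite{M} added a price $\Psi$ for exchanging mass with the reservoir and a price $e$ for creating or removing mass in the interior. His main result, \cite[Theorem 4.1]{M}, says that the corresponding scheme converges to a weak solution of
\begin{equation}\label{pde}
\begin{cases}
\partial_t\rho=\operatorname{div}(\nabla\rho+\rho\nabla V)-[e_x']^{-1}(\log\rho+V)&\text{in }\Omega,\\
\rho=\ee^{\Psi-V}&\text{on }\dO,\\
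\rho(0)=\rho_0.
\end{cases}
\end{equation}
Here $e:\R\times\Ob\to\R\cup\{+\infty\}$ and $e_x:=e(\cdot,x)$. The purpose of this paper is to give a simpler proof of that result. We assume the following.
\begin{itemize}
\item[(A1)] $\Omega\subset\R^d$ is nonempty, open, and bounded. The functions $V$ and $\Psi$ are Lipschitz on $\Ob$. We set $L:=\operatorname{Lip}\Psi$.
\item[(A2)] For each $x\in\Ob$, the function $e_x$ is convex, and $e_x'$ is a homeomorphism from the interior of $\{e_x<\infty\}$ onto $\R$. Also, $e$ is continuous on the interior of $\{e<\infty\}$ relative to $\R\times\Ob$.
\item[(A3)] The function $g(p,x):=[e_x']^{-1}(p)$ is continuous in $x\in\Ob$ for each $p$, and $g(p,\cdot)\ge0$ for all large $p$.
\item[(A4)] There are $s,C_0>0$ such that $g(\log r+V(x),x)\le C_0r$ for $0<r<s$ and $x\in\Ob$.
\end{itemize}
These conditions are implied by the hypotheses of \cite[Theorem 4.1]{M}. In the labels used there, (A1) follows from (B1), (B2), and (C1); (A2) from (C2), (C4), and (C6); (A3) from (C7); and (A4) from (C8).

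Being separately continuous and increasing in $p$, the function $g$ is jointly continuous. So is $(p,x)\mapsto e(g(p,x),x)$, because $e$ is finite on the open sets $\{(z,x):g(p-1,x)<z<g(p+1,x)\}$. For a function $u$ we abbreviate $g(u(x),x)$ to $g(u)$, and likewise for other functions of two variables. We also write
\[
c(x,y):=\frac{|x-y|^2}{2\tau},\qquad
X:=(\Ob\times\Ob)\setminus(\dO\times\dO),\qquad
\bar u:=\begin{cases}u&\text{in }\Omega,\\ \Psi&\text{on }\dO.\end{cases}
\]

\medskip
\noindent\textbf{Problem 1.1 (Morales' transportation problem).}
\textit{Given $\tau>0$ and non-negative $f,\rho\in L^1(\Omega)$, let $ADM(f,\rho)$ consist of the pairs $(\gamma,h)$, where $\gamma$ is a non-negative measure on $X$ and $h\in L^1(\Omega)$, such that
\begin{equation}\label{marg}
(\pi_{1\#}\gamma)_{|\Omega}=f\,dx\qquad\text{and}\qquad(\pi_{2\#}\gamma)_{|\Omega}=(\rho+\tau h)\,dx.
\end{equation}
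Find the infimum $Wb_2^{e,\Psi,\tau}(f,\rho)$ over $ADM(f,\rho)$ of
\[
C_\tau(\gamma,h):=\int_X\big(c(x,y)+\Psi(y)1_{\dO}(y)-\Psi(x)1_{\dO}(x)\big)\,d\gamma+\tau\int_\Omega e(h)\,dx.
\]}

In \cite{M} the plan may also charge $\dO\times\dO$, which affects neither the cost nor the constraints. The entropy is
\[
E(\rho):=\int_\Omega\mathcal E(\rho)\,dx,\qquad\mathcal E(z,x):=z\log z-z+V(x)z+1,
\]
and it is $+\infty$ on measures without a density. Starting from $\rho_0^\tau=\rho_0$, the scheme is
\begin{equation}\label{scheme}
\rho_n^\tau\in\operatorname*{argmin}_{\rho}\big\{E(\rho)+Wb_2^{e,\Psi,\tau}(\rho^\tau_{n-1},\rho)\big\},\qquad\rho^\tau(t):=\rho^\tau_{\lfloor t/\tau\rfloor}.
\end{equation}
Its convergence is the content of Theorem \ref{main} below.

The proof in \cite{M} first develops a theory of Problem 1.1, including existence, cyclical monotonicity, and optimal maps. It then studies the minimizers in \eqref{scheme} through perturbations at Lebesgue points, and estimates the displacement, the flux through the boundary, and the projections onto the boundary. The closest later work is that of Quattrocchi \cite{Q}. He treats the equation without reaction, with more general drifts and initial data, on arbitrary bounded open sets.

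Here the minimizer and its plan are written down from the solution of a dual problem, and all the steps of \cite{M} just listed become unnecessary. Beyond basic measure theory and functional analysis, we use only the theorems of Arzel\`a--Ascoli, Rademacher, and Rellich.

Several ideas are borrowed. Obtaining a transport map from the first variation of a dual problem is Gangbo's method \cite{G}. Jacobs, Kim, and Tong \cite{JKT1,JKT2} applied it to minimizing movements with no boundary reservoir, including a scheme with a source term, and our construction follows the outline of theirs. Duality for transport between given measures with boundary prices appears in \cite{D,DGP}. The key inequality \eqref{down} is a form of the pointwise inequalities in \cite[Proposition 3.7]{FG} and \cite[Proposition 5.2]{M}. The choice of barriers and the corrected entropy $E(\rho)-\int\Psi\rho$ come from \cite{M}, and handling the boundary error by a truncation in $W^{1,2}_0$ comes from \cite{Q}. The compactness step is a Hilbert space case of the Aubin--Lions argument \cite{S}. What we add is a way of building the reservoir into the dual of one step, so that existence, the boundary values, and \eqref{down} follow together, and the short derivation of the estimates from \eqref{down}.

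Section 2 explains how the dual problem is found, and Section 3 solves it. Section 4 states and proves the theorem, using two estimates on the minimizers which are established in Section 5.

\section{Heuristics}

This section is only motivation, and no proof depends on it. Consider one step of \eqref{scheme} starting from $f$, and attach multipliers $\varphi$ and $-u$ to the two constraints in \eqref{marg}. Minimizing the Lagrangian in $\rho$, $h$, and $\gamma$ separately gives
\[
\rho=\ee^{u-V},\qquad h=g(u),\qquad\bar\varphi(x)-\bar u(y)\le c(x,y)\quad\text{on }X,
\]
with equality where $\gamma$ has mass. Thus the only effect of the reservoir is to set both multipliers equal to $\Psi$ on $\dO$.

For $y\in\dO$, the last inequality is an upper obstacle for $\varphi$. For $y\in\Omega$, it determines $u(y)$ as the maximum of $\bar\varphi-c(\cdot,y)$, provided that some mass arrives at $y$. Only the unknown $\varphi$ remains.

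For $x=y$, the inequality says that $\varphi\le u$. Hence $\bar u$ drops by at least $c(x,y)$ when mass moves from $x$ to $y$. The sign of this drop will give the barriers, and its size will give the energy estimate.

\section{Properties of the dual problem}

Fix $\tau>0$ and a bounded measurable $f\ge0$. For $p\in\R$ and $x\in\Ob$, define
\[
\beta(p,x):=\ee^{p-V(x)}+\tau g(p,x),\qquad B(p,x):=\int_0^p\beta(q,x)_+\,dq.
\]
Both functions are continuous. In the variable $p$, the first is strictly increasing, and the second is non-decreasing and $C^1$. The obstacle and the admissible class are
\[
b(x):=\min_{z\in\dO}\{\Psi(z)+c(x,z)\},\qquad\mathcal K:=\{\varphi\in C(\Ob):\varphi\le b\}.
\]
Since $b\le\Psi$ on $\dO$, the function $\bar\varphi$ is upper semicontinuous on $\Ob$ for every $\varphi\in\mathcal K$. We may therefore define
\[
Q\varphi(y):=\max_{x\in\Ob}\{\bar\varphi(x)-c(x,y)\}\quad(y\in\Ob),\qquad
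J(\varphi):=\int_\Omega\big(\varphi f-B(Q\varphi)\big)\,dx.
\]
On $\Ob$, the cost $c$ is $\ell$-Lipschitz in each variable, with $\ell=\operatorname{diam}(\Omega)/\tau$. Hence $b$ and $Q\varphi$ are $\ell$-Lipschitz. Also, $Q$ does not increase uniform distances, so $J$ is continuous on $\mathcal K$.

\begin{lemma}\label{exist}\textbf{(Existence of a maximizer)}
The functional $J$ attains its maximum on $\mathcal K$.
\end{lemma}

\begin{proof}
Given $\varphi\in\mathcal K$, set
\[
\psi(x):=\min\Big\{b(x),\ \min_{y\in\Ob}\{Q\varphi(y)+c(x,y)\}\Big\}.
\]
Then $\psi$ is $\ell$-Lipschitz and belongs to $\mathcal K$. The inner minimum is at least $\bar\varphi(x)$, so $\psi\ge\varphi$ in $\Omega$ and $\psi=b$ on $\dO$. Moreover, $\bar\psi(x)-c(x,y)\le Q\varphi(y)$: this holds for $x\in\Omega$ by the definition of $\psi$, and for $x\in\dO$ by the definition of $Q$. Thus $Q\psi\le Q\varphi$, and consequently $J(\psi)\ge J(\varphi)$.

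It therefore suffices to maximize $J$ over the $\ell$-Lipschitz elements of $\mathcal K$ that equal $b$ on $\dO$. This set is compact by the Arzel\`a--Ascoli Theorem.
\end{proof}

\begin{proposition}\label{plan}\textbf{(Boundary values and the plan)}
Let $\varphi$ maximize $J$ on $\mathcal K$, and set $w:=Q\varphi$ and $\sigma:=\beta(w)_+$. Then
\begin{equation}\label{trace}
0\le w-\Psi\le L^2\tau/2\quad\text{on }\dO.
\end{equation}
Furthermore, there is a non-negative measure $\gamma$ on $X$ such that:
\begin{enumerate}[(i)]
\item $(\pi_{1\#}\gamma)_{|\Omega}=f\,dx$ and $(\pi_{2\#}\gamma)_{|\Omega}=\sigma\,dy$;
\item the restriction of $\gamma$ to $\Ob\times\Omega$ is $(\Id+\tau\nabla w,\Id)_\#(\sigma\,dy)$;
\item $\bar\varphi(x)-\bar w(y)\le c(x,y)$ on $X$, with equality $\gamma$-a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
The inequality in (iii) holds for $y\in\Omega$ by the definition of $Q$, and for $(x,y)\in\Omega\times\dO$ because $\varphi\le b$.

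Let $y\in\dO$. The choice $x=y$ in the definition of $Q$ gives $w(y)\ge\Psi(y)$. We have just seen that $\bar\varphi(x)-c(x,y)\le\Psi(y)$ for $x\in\Omega$, while for $x\in\dO$,
\[
\bar\varphi(x)-c(x,y)\le\Psi(y)+L|x-y|-\frac{|x-y|^2}{2\tau}\le\Psi(y)+\frac{L^2\tau}{2}.
\]
This proves \eqref{trace}.

By Rademacher's Theorem, $w$ and $b$ are differentiable a.e.\ in $\Omega$. Suppose that $w$ is differentiable at $y\in\Omega$ and that $x$ attains the maximum defining $w(y)$. Then $w+c(x,\cdot)\ge\bar\varphi(x)$ with equality at $y$, so the gradient of the left side vanishes at $y$. Hence the maximizer is unique, and it equals
\[
S(y):=y+\tau\nabla w(y)\in\Ob.
\]
In the same way, for a.e.\ $x\in\Omega$ the minimum defining $b(x)$ is attained at
\[
P(x):=x-\tau\nabla b(x)\in\dO.
\]

We now compute the first variation of $J$. Let $\zeta\in C_c(\Omega)$ be such that $\varphi+\varepsilon\zeta\in\mathcal K$ for all small $\varepsilon>0$. With $y$ as above, let $x_\varepsilon$ attain the maximum defining $w_\varepsilon(y):=Q(\varphi+\varepsilon\zeta)(y)$. Using each maximizer as a competitor in the other problem, we find
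\[
\zeta(S(y))\le\frac{w_\varepsilon(y)-w(y)}{\varepsilon}\le\zeta(x_\varepsilon).
\]
In particular, $\bar\varphi(x_\varepsilon)-c(x_\varepsilon,y)=w_\varepsilon(y)-\varepsilon\zeta(x_\varepsilon)\to w(y)$ as $\varepsilon\downarrow0$. By upper semicontinuity, every limit point of $x_\varepsilon$ is a maximizer for $w(y)$. So $x_\varepsilon\to S(y)$, and the difference quotient tends to $\zeta(S(y))$. By dominated convergence,
\[
0\ge\lim_{\varepsilon\downarrow0}\frac{J(\varphi+\varepsilon\zeta)-J(\varphi)}{\varepsilon}=\int_\Omega\zeta\,d\eta,
\qquad\text{where}\quad\eta:=f\,dx-\big(S_\#(\sigma\,dy)\big)_{|\Omega}.
\]
Every $\zeta\le0$ is allowed, so $0\le\eta\le f\,dx$. Both signs are allowed when $\zeta$ is supported in the open set $\Omega\cap\{\varphi<b\}$, so $\eta$ is concentrated on $\{\varphi=b\}$. We send this leftover mass to the boundary:
\[
\gamma:=(S,\Id)_\#(\sigma\,dy)+(\Id,P)_\#\eta.
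\]
Items (i) and (ii) hold by construction. Equality in (iii) holds a.e.\ for the first summand because $S(y)$ is a maximizer. It holds a.e.\ for the second because $\varphi(x)=b(x)=\Psi(P(x))+c(x,P(x))$ for $\eta$-a.e.\ $x$.
\end{proof}

\section{The weak solution}

Set $\rho_D:=\ee^{\Psi-V}$ on $\Ob$ and $\mathcal A\zeta:=\Delta\zeta-\langle\nabla V,\nabla\zeta\rangle$. As in \cite{M}, a map $t\mapsto\rho(t)$ is a \emph{weak solution} of \eqref{pde} if $\rho-\rho_D\in L^2_{loc}([0,\infty);W^{1,2}_0(\Omega))$, $\rho(0)=\rho_0$, and
\begin{equation}\label{weak}
\int_\Omega\zeta\big(\rho(t_2)-\rho(t_1)\big)\,dx=\int_{t_1}^{t_2}\!\!\int_\Omega\big(\rho\,\mathcal A\zeta-\zeta\,g(\log\rho+V)\big)\,dx\,dt
\end{equation}
for all $0\le t_1<t_2$ and $\zeta\in C_c^\infty(\Omega)$.

\begin{theorem}\label{main}
Assume (A1)--(A4), and let $\rho_0$ be bounded and uniformly positive. Then \eqref{scheme} determines a unique $\rho^\tau$ for each $\tau>0$. Every sequence $\tau_k\downarrow0$ has a subsequence along which $\rho^{\tau_k}\to\rho$ in $L^2(0,T;L^2(\Omega))$ for every $T>0$. The limit belongs to $L^2_{loc}([0,\infty);W^{1,2}(\Omega))$ and is a weak solution of \eqref{pde}. Moreover, there are constants $\lambda,\Lambda>0$ such that, for every $t\ge0$,
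\begin{equation}\label{bounds}
\lambda\,\ee^{-(C_0t+V)}\le\rho(t)\le\Lambda\,\ee^{-V}\quad\text{a.e.\ in }\Omega.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.1]{M}. There, $\Omega$ is Lipschitz and satisfies the interior ball condition, and the convergence is stated in $L^2(0,T;L^2_{loc}(\Omega))$. The normalizing factors $\sup\ee^{-V}$ and $\inf\ee^{-V}$ of that statement have been absorbed into $\lambda$ and $\Lambda$.
\end{remark}

We first check that the objects built in Section 3 solve one step of the scheme.

\begin{proposition}\label{step}\textbf{(One step of the scheme)}
Let $\tau>0$, let $f\ge0$ be bounded, and take $\varphi$, $w$, $\sigma$, $\gamma$ from Proposition \ref{plan}. There is $u\in C(\Ob)$ with $\beta(u)=\sigma$, and $u=w$ wherever $\sigma>0$. The density $\rho:=\ee^{u-V}$ is the unique minimizer of $E+Wb_2^{e,\Psi,\tau}(f,\cdot)$. Moreover,
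\begin{equation}\label{down}
\frac{|x-y|^2}{2\tau}\le\bar u(x)-\bar u(y)\qquad\text{for $\gamma$-a.e.\ }(x,y).
\end{equation}
\end{proposition}

\begin{proof}
Where $\sigma>0$, set $u=w$. At any other point $y$ we have $\beta(w(y),y)\le0$, while $\beta(p,y)>0$ for large $p$ by (A3). There we let $u(y)\ge w(y)$ be the zero of $\beta(\cdot,y)$. Then $\beta(u)=\sigma$ on $\Ob$. The sets $\{u<p\}=\{\sigma<\beta(p,\cdot)\}$ and $\{u>p\}=\{\sigma>\beta(p,\cdot)\}$ are relatively open, so $u$ is continuous.

Put $h:=g(u)$. Then $\rho+\tau h=\sigma$, so $(\gamma,h)\in ADM(f,\rho)$. Since $u\ge w$, with equality $\sigma\,dy$-a.e., Proposition \ref{plan} gives
\begin{equation}\label{slack}
\bar\varphi(x)-\bar u(y)\le c(x,y)\quad\text{on $X$, with equality $\gamma$-a.e.}
\end{equation}
Taking $x=y\in\Omega$ shows that $\bar\varphi\le\bar u$ on $\Ob$. The equality case then yields \eqref{down}.

For any density $\rho'$ and any $(\gamma',h')\in ADM(f,\rho')$, the constraints \eqref{marg} give
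\begin{align*}
E(\rho')+C_\tau(\gamma',h')=\int_\Omega\varphi f\,dx&+\int_\Omega\big(\mathcal E(\rho')-u\rho'\big)\,dx+\tau\int_\Omega\big(e(h')-uh'\big)\,dx\\
&+\int_X\big(c(x,y)-\bar\varphi(x)+\bar u(y)\big)\,d\gamma'.
\end{align*}
By convexity, the second integrand is minimized pointwise at $\rho'=\rho$ and only there, and the third is minimized at $h'=h$. Both minimal values are continuous on $\Ob$, hence integrable. By \eqref{slack}, the last integral is non-negative and vanishes for $\gamma'=\gamma$. Therefore
\[
E(\rho')+Wb_2^{e,\Psi,\tau}(f,\rho')\ge E(\rho)+C_\tau(\gamma,h)\ge E(\rho)+Wb_2^{e,\Psi,\tau}(f,\rho),
\]
and the first inequality is strict unless $\rho'=\rho$ a.e.
\end{proof}

Each minimizer is bounded, so the proposition can be iterated, and \eqref{scheme} has a unique solution $\rho_n=\rho_n^\tau$. For $n\ge1$, let $u_n$, $w_n$, $\sigma_n$, $\gamma_n$ correspond to $f=\rho_{n-1}$. Put $u_0:=\log\rho_0+V$, and $h_n:=g(u_n)$ for $n\ge0$. Thus $\sigma_n=\beta(u_n)=\rho_n+\tau h_n$ for $n\ge1$. By Proposition \ref{plan}(i), every bounded Borel function $\zeta$ on $\Ob$ that vanishes on $\dO$ satisfies
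\begin{equation}\label{balance}
\int_X\big(\zeta(x)-\zeta(y)\big)\,d\gamma_n=\int_\Omega\zeta\,(\rho_{n-1}-\sigma_n)\,dx.
\end{equation}
Finally, set $I_n:=\int_X|x-y|^2\,d\gamma_n$.

\begin{proof}[Proof of Theorem \ref{main}]
We use two estimates from Section 5. Proposition \ref{barrier} gives $\lambda,\Lambda>0$ such that every $\rho^\tau$ satisfies \eqref{bounds}. Fix $T>0$. From now on $\tau$ is small, $n\tau\le T$, and constants may depend on the data, on $T$, and on the test function, but not on $n$ or $\tau$. In particular, $1/C\le\rho_n\le C$ and $|h_n|\le C$. By Proposition \ref{energy}, for $n\ge1$ the function $u_n=w_n$ is Lipschitz, and
\begin{equation}\label{est}
\sum_{1\le n\le T/\tau}\Big(I_n+\tau^2\int_\Omega|\nabla u_n|^2\,dx\Big)\le C\tau.
\end{equation}

\smallskip
\textit{Step 1: the discrete equation.}
Let $\zeta\in C_c^\infty(\Omega)$, extended by zero to $\R^d$. Insert the expansion $\zeta(x)-\zeta(y)=\langle\nabla\zeta(y),x-y\rangle+O(|x-y|^2)$ into \eqref{balance}. Since $\nabla\zeta=0$ on $\dO$, Proposition \ref{plan}(ii) gives
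\[
\int_\Omega\zeta\,(\rho_{n-1}-\rho_n-\tau h_n)\,dx=\tau\int_\Omega\langle\nabla\zeta,\nabla u_n\rangle(\rho_n+\tau h_n)\,dx+O(I_n).
\]
We have $\rho_n\nabla u_n=\nabla\rho_n+\rho_n\nabla V$. Integrating by parts, we obtain
\[
\int_\Omega\zeta\,(\rho_n-\rho_{n-1})\,dx=\tau\int_\Omega(\rho_n\mathcal A\zeta-\zeta h_n)\,dx+O\Big(I_n+\tau^2\int_\Omega(1+|\nabla u_n|^2)\,dx\Big).
\]
Sum over $1\le n\le t/\tau$ and use \eqref{est}. Replacing the sum by a time integral changes only the end terms, which are $O(\tau)$. Hence, with $h^\tau:=g(\log\rho^\tau+V)$,
\begin{equation}\label{discrete}
\int_\Omega\zeta\,(\rho^\tau(t)-\rho_0)\,dx=\int_0^t\!\!\int_\Omega(\rho^\tau\mathcal A\zeta-\zeta h^\tau)\,dx\,dt'+O(\tau)\qquad(0\le t\le T).
\end{equation}

\smallskip
\textit{Step 2: the boundary values.}
By \eqref{trace}, there is a constant $K$ such that $|\rho_n-\rho_D|<K\tau$ on $\dO$ for $n\ge1$. The function
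\[
v_n:=(\rho_n-\rho_D-K\tau)_+-(\rho_D-\rho_n-K\tau)_+
\]
is Lipschitz and vanishes near $\dO$, so it belongs to $W^{1,2}_0(\Omega)$. It satisfies
\[
|\rho_n-\rho_D-v_n|\le K\tau\qquad\text{and}\qquad|\nabla v_n|\le C(1+|\nabla u_n|).
\]
Put $v_0:=0$ and $v^\tau(t):=v_{\lfloor t/\tau\rfloor}$. By \eqref{est},
\begin{equation}\label{v}
\|v^\tau\|_{L^2(0,T;W_0^{1,2}(\Omega))}\le C,\qquad\|\rho^\tau-\rho_D-v^\tau\|_{L^2((0,T)\times\Omega)}\le C\sqrt\tau.
\end{equation}

\smallskip
\textit{Step 3: compactness.}
By a diagonal argument, choose a subsequence along which $\rho^k:=\rho^{\tau_k}$ and $h^k:=h^{\tau_k}$ converge weakly in $L^2((0,T)\times\Omega)$ for every $T$. Then the right side of \eqref{discrete} converges for every $t$ and $\zeta$. As $\rho^k(t)$ is bounded, it converges weakly in $L^2(\Omega)$, for every $t\ge0$, to some $\rho(t)$. This limit satisfies $\rho(0)=\rho_0$ and \eqref{bounds}.

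By Rellich's Theorem, the embedding $W^{1,2}_0(\Omega)\subset L^2(\Omega)$ is compact for any bounded open set $\Omega$. So is its adjoint $L^2(\Omega)\subset W^{-1,2}(\Omega)$. Hence $\rho^k(t)\to\rho(t)$ in $W^{-1,2}(\Omega)$ for every $t$, and $\rho^k\to\rho$ in $L^2(0,T;W^{-1,2}(\Omega))$ by dominated convergence. Now \eqref{v} gives, as $k,l\to\infty$,
\begin{align*}
\int_0^T\!\!\int_\Omega|\rho^k-\rho^l|^2\,dx\,dt&=\int_0^T\!\!\int_\Omega(\rho^k-\rho^l)(v^{\tau_k}-v^{\tau_l})\,dx\,dt+o(1)\\
&\le C\|\rho^k-\rho^l\|_{L^2(0,T;W^{-1,2}(\Omega))}+o(1)\longrightarrow0.
\end{align*}
Therefore $\rho^k\to\rho$ in $L^2((0,T)\times\Omega)$.

\smallskip
\textit{Step 4: the limit.}
By \eqref{v}, the sequence $v^{\tau_k}$ converges to $\rho-\rho_D$ in $L^2((0,T)\times\Omega)$ and is bounded in the Hilbert space $L^2(0,T;W^{1,2}_0(\Omega))$. Thus $\rho-\rho_D$ lies in the latter space. Since $\rho_D$ is Lipschitz, $\rho\in L^2(0,T;W^{1,2}(\Omega))$.

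The function $(r,x)\mapsto g(\log r+V(x),x)$ is uniformly continuous on $[1/C,C]\times\Ob$. Hence the bounded sequence $h^k$ converges to $g(\log\rho+V)$ in measure, and so in $L^1((0,T)\times\Omega)$. Passing to the limit in \eqref{discrete} at the times $t_1$ and $t_2$ and subtracting, we obtain \eqref{weak}.
\end{proof}

\section{Properties of minimizers}

It remains to prove the two estimates used above. We keep the notation introduced after Proposition \ref{step}. Each estimate comes from \eqref{down} and one choice of $\zeta$ in \eqref{balance}.

\begin{proposition}\label{barrier}\textbf{(Upper and lower barriers)}
There are constants $m$ and $M$ such that, for all $\tau>0$ and $n\ge0$,
\[
m-C_0n\tau\le u_n\le M\quad\text{a.e.\ in }\Omega.
\]
In particular, every $\rho^\tau$ satisfies \eqref{bounds} with $\lambda=\ee^m$ and $\Lambda=\ee^M$.
\end{proposition}

\begin{proof}
Choose $m$ and $M$ so that $u_0$ and $\Psi$ take values in $[m,M]$, and so that $\ee^{m-V}<s$ and $g(M,\cdot)\ge0$ on $\Ob$. Write $m_n:=m-C_0n\tau$, and suppose the claim holds for $n-1$. By (A4), a.e.\ in $\Omega$,
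\[
\beta(m_n,\cdot)\le(1+C_0\tau)\,\ee^{m_n-V}\le\ee^{m_{n-1}-V}\le\rho_{n-1}\le\ee^{M-V}\le\beta(M,\cdot).
\]
The function $\theta:=1_{(M,\infty)}-1_{(-\infty,m_n)}$ is non-decreasing, and $\zeta:=\theta(\bar u_n)$ vanishes on $\dO$. By \eqref{down}, we have $\zeta(x)\ge\zeta(y)$ for $\gamma_n$-a.e.\ $(x,y)$. Hence \eqref{balance} gives
\[
0\le\int_\Omega\theta(u_n)\big(\rho_{n-1}-\beta(u_n)\big)\,dx.
\]
Since $\beta$ is strictly increasing in its first variable, the integrand is strictly negative a.e.\ on $\{\theta(u_n)\ne0\}$. So this set is null, which is the claim for $n$.
\end{proof}

\begin{proposition}\label{energy}\textbf{(Energy estimate)}
For each $T>0$ there are $C,\delta>0$ such that, if $\tau<\delta$, then $u_n=w_n$ on $\Ob$ for $1\le n\le T/\tau$, and \eqref{est} holds.
\end{proposition}

\begin{proof}
By Proposition \ref{barrier}, the functions $u_n$, $h_n$, $\rho_n$, and $1/\rho_n$ are uniformly bounded for $n\tau\le T$. For $n\ge1$ they are continuous, so the bounds hold on all of $\Ob$. Hence, for small $\tau$,
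\[
1/C\le\sigma_n=\rho_n+\tau h_n\le C\quad\text{on }\Ob.
\]
Thus $u_n=w_n$ by Proposition \ref{step}. Items (i) and (ii) of Proposition \ref{plan} then give
\[
\gamma_n(X)\le\int_\Omega(\rho_{n-1}+\sigma_n)\,dx\le C\qquad\text{and}\qquad\tau^2\int_\Omega|\nabla u_n|^2\,dx\le CI_n.
\]
It remains to bound the sum of the $I_n$. Use \eqref{down}, and then \eqref{balance} with $\zeta=\bar u_n-\Psi$:
\[
\frac{I_n}{2\tau}\le\int_\Omega(u_n-\Psi)(\rho_{n-1}-\rho_n-\tau h_n)\,dx+\int_X\big(\Psi(x)-\Psi(y)\big)\,d\gamma_n.
\]
Let $H(\rho):=E(\rho)-\int_\Omega\Psi\rho\,dx$. Its integrand is convex in $\rho$, with derivative $u_n-\Psi$ at $\rho_n$. So the first integral is at most $H(\rho_{n-1})-H(\rho_n)+C\tau$. Since $L|x-y|\le|x-y|^2/(4\tau)+L^2\tau$, the second is at most $I_n/(4\tau)+C\tau$. Therefore
\[
\frac{I_n}{4\tau}\le H(\rho_{n-1})-H(\rho_n)+C\tau.
\]
We sum over $1\le n\le T/\tau$ and use $|H(\rho_n)|\le C$ to get $\sum_nI_n\le C\tau$. This proves \eqref{est}.
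\end{proof}

\end{document}
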